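\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\luk{\textbf{\textup{\L}}}
\newcommand\psp{\mathrm{PSPACE}}
\newcommand\np{\mathrm{NP}}
\newcommand\Z{\mathbb Z}
\newcommand\grid[1]{\tfrac1{#1}\Z}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\title{A short proof that admissibility in \L ukasiewicz logic\\
is $\psp$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that admissibility of rules in infinite-valued
\L ukasiewicz logic ($\luk$) is $\psp$-complete. We give a short proof of
this theorem. The lower bound is obtained by translating a quantified
Boolean formula into an explicit three-line rule, which is analysed by
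means of the intermediate value theorem. It uses neither Turing machines nor
polyhedral geometry. We also include a brief proof of the upper bound.
\end{abstract}

\section{Introduction}\label{sec:intro}
A rule is admissible in a logic if each of its instances with provable
premises has a provable conclusion. The notion goes back to Lorenzen
\cite{lor}, and Rybakov \cite{ryb} is the standard account. Recognizing
admissible rules can be much harder than recognizing theorems. In
intuitionistic logic and $\mathbf{S4}$, for example, the former problem is
$\mathrm{coNEXP}$-complete (Je\v r\'abek \cite{j07}), while the latter is in
$\psp$.

The tautologies of \L ukasiewicz logic form a $\mathrm{coNP}$-complete set
by Mundici \cite{mun87}. Je\v r\'abek \cite{j10} characterized the
admissible rules of $\luk$ by means of chains of polytopes, and deduced that
they can be recognized in $\psp$. He went on to find a basis for them
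\cite{j10b} and to prove the matching lower bound \cite{j13}. Later work on
unifiers in $\luk$ includes Marra and Spada \cite{ms}, Cabrer \cite{cab},
and Abbadini and Spada \cite{as}.

The proof in \cite{j13}, which is the only earlier proof of the lower bound
known to us, embeds the configuration graph of a Turing machine in a cube.
The machine is put in a normal form, its configurations become boxes, and
its transitions become tubes built from four-dimensional gadgets. One then
determines how all these pieces intersect, defines them by formulas using
McNaughton's theorem, and applies the characterization from \cite{j10}.

Our aim is to show that none of these steps is needed. We reduce directly
from quantified Boolean formulas, reading truth values above $1/2$ as true
and those below $1/2$ as false. One group of premises makes the universal
variables successive iterates of the tent map, so that along a continuous
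path they run through all Boolean assignments. A second group allows an
existential variable to equal $1/2$ only where an earlier universal variable
does. The last premise says that the matrix is at least $1/2$. Skolem
functions, written as ordinary Boolean formulas, then give a unifier that
refutes the rule, and any such unifier yields a winning strategy by the
intermediate value theorem.

Several ideas are borrowed. That unifiers should be viewed as paths starting
at a Boolean point, and that hardness comes from forcing these paths to be
long, is due to Je\v r\'abek \cite{j10,j13}. His example of a long path in
\cite{j13} follows the reflected Gray code, as do the itineraries of the
tent map. Iterated \L ukasiewicz substitutions were studied as dynamical
systems by Panti \cite{pan}. Rounding of truth values at $1/2$ goes back at
least to Lee and Chang \cite{lc}. Laying out the evaluation of a quantified
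Boolean formula along one path is familiar from linear temporal logic, see
e.g.\ Demri and Schnoebelen \cite{ds}.

Section~\ref{sec:prelim} contains the definitions and lists the textbook
results we use. The upper bound, which \cite{j13} quotes from \cite{j10}, is
proved in Section~\ref{sec:adm} in order to keep the paper self-contained.
Section~\ref{sec:main} gives the new reduction; it can be read without
Section~\ref{sec:adm}. We end with some comments in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}
Formulas of $\luk$ are built from variables and the constants $\bot,\top$ by
the connectives $\cdot,\to,\land,\lor$. They are evaluated in $[0,1]$, with
$\bot=0$, $\top=1$, and
\begin{align*}
x\cdot y&=\max\{0,x+y-1\},&x\land y&=\min\{x,y\},\\
x\to y&=\min\{1,1-x+y\},&x\lor y&=\max\{x,y\}.
\end{align*}
We abbreviate $x\to\bot$ as $\neg x$, and $(x\to y)\land(y\to x)$ as
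$x\leftrightarrow y$. Thus $\neg x$ has the value $1-x$, the value of
$x\to y$ is $1$ iff $x\le y$, and the value of $x\leftrightarrow y$ is $1$
iff $x=y$. A formula is \emph{Boolean} if it is built from variables and
constants by $\land,\lor,\neg$.

A formula in $m$ variables defines a function $[0,1]^m\to[0,1]$, denoted by
the same letter. By induction on the formula, this function is continuous,
and it maps points of $\grid d^m$ to $\grid d$ for each integer $d\ge1$. In
particular, it maps $\{0,1\}^m$ to $\{0,1\}$.

A substitution $\sigma$ \emph{unifies} $\varphi$ if $\sigma(\varphi)$ is a
tautology, i.e., has the constant value $1$. A \emph{rule} $\Gamma/\Delta$
consists of two finite sets of formulas, and it is \emph{single-conclusion}
if $|\Delta|=1$. We say that $\sigma$ \emph{refutes} $\Gamma/\Delta$ if it
unifies all members of $\Gamma$ and no member of $\Delta$. A rule is
\emph{admissible} if no substitution refutes it.

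The lower bound relies on one outside result, due to Stockmeyer and Meyer
\cite{sm}: it is $\psp$-complete, under polynomial-time many-one reductions,
to decide the truth of
\begin{equation}\label{eq:qbf}
\Phi=\forall x_1\,\exists y_1\dots\forall x_n\,\exists y_n\,
\theta(x_1,y_1,\dots,x_n,y_n),
\end{equation}
where $\theta$ is Boolean and the quantifiers range over $\{0,1\}$. (Strict
alternation is achieved by adding dummy variables.) The upper bound relies
on the following three results.
\begin{itemize}
\item Every continuous function $[0,1]\to[0,1]$ consisting of finitely many
affine pieces with integer coefficients is defined by a formula (McNaughton
\cite{mcn}).
\item Solvability in integers of finite systems of linear inequalities with
integer coefficients is in $\np$ (see Papadimitriou \cite{pap}).
\item Nondeterministic polynomial space equals $\psp$ (Savitch \cite{sav}).
\end{itemize}

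\section{Admissibility in polynomial space}\label{sec:adm}
The two theorems of this section are due to Je\v r\'abek \cite{j10}. We
argue with denominators of rational points, as Cabrer \cite{cab} does, and
use an instance of the standard interpolation on Farey subdivisions (cf.\
Mundici \cite[\S3]{mun11}). The proof is short because the subdivision
points $1,\frac12,\frac13,\dots$ suffice.

Fix a rule $\Gamma/\Delta$ in $m$ variables, and let $T\subseteq[0,1]^m$ be
the set where all formulas of $\Gamma$ have the value $1$. We split $T$ into
polytopes in the usual way. Each binary connective is the minimum or maximum
of two affine functions. A \emph{pattern} $\pi$ selects one of the two for
each occurrence of a binary connective in the rule. Evaluation with the
selected functions assigns to each subformula occurrence $\chi$ an affine
function $\chi^\pi$, whose coefficients are integers bounded in absolute
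value by the length of $\chi$. The \emph{cell} of $\pi$ is the set of
$x\in[0,1]^m$ such that every selected function attains the respective
minimum or maximum in this evaluation at $x$, and $\varphi^\pi(x)=1$ for all
$\varphi\in\Gamma$.

On this cell we have $\chi=\chi^\pi$ by induction on $\chi$, and $T$ is the
union of all cells. Each cell is defined by an integer system $Ax\ge b$ that
can be computed from the rule and $\pi$ in polynomial time. Polytopes
defined by such systems have rational vertices. Consequently, if two cells
meet, or if some $\psi\in\Delta$ is less than $1$ somewhere on a cell, then
this happens at a rational point.

Call a cell \emph{anchored} if it contains points $u/d$ and $v/(d+1)$ for
some $u,v\in\Z^m$ and some integer $d\ge1$. (This takes the place of the
condition in \cite{j10} that the affine hull meet $\Z^m$.) Such a cell meets
$\grid e^m$ for all integers $e\ge d^2$: we can write $e=id+j(d+1)$ with
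integers $i,j\ge0$, and $(iu+jv)/e$ is a convex combination of the two
points.

\begin{Thm}\label{thm:crit}
The rule $\Gamma/\Delta$ is not admissible iff there are anchored cells
$C_1,\dots,C_r$, $r\ge1$, such that $C_1$ meets $\{0,1\}^m$, $C_i$ meets
$C_{i+1}$ for $i<r$, and each $\psi\in\Delta$ is less than $1$ somewhere on
$\bigcup_iC_i$.
\end{Thm}
\begin{proof}
A refuting substitution defines a continuous map $\sigma\colon[0,1]^k\to T$
for some $k\ge1$. The preimages of the cells form a finite closed cover of
$[0,1]^k$. Those with empty interior can be discarded, as the union of the
others is closed and dense. Each remaining preimage meets $\grid d^k$ for
all large $d$, so its cell meets $\grid d^m$ for all large $d$ and is
anchored. Since the cube is connected, so is the intersection graph of the
remaining preimages. A walk that visits all of them, starting from one that
contains the origin, gives the required cells.

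Conversely, by going along $C_1,\dots,C_r$ and back we find rational points
$p_1,\dots,p_s\in T$ such that $p_1=p_s\in\{0,1\}^m$, the points
$p_i,p_{i+1}$ lie in a common anchored cell $D_i$, and each $\psi\in\Delta$
is less than $1$ at some $p_i$. Let $N$ be a common denominator of the
$p_i$, so large that every $D_i$ meets $\grid d^m$ for all $d\ge N$. Choose
points $q_d\in\grid d^m$ for $1\le d\le sN$ so that
\[
q_d=p_1\quad(d<N),\qquad q_{iN}=p_i,\qquad q_d\in D_i\quad(iN<d<(i+1)N).
\]
Put $\gamma(t)=p_s$ for $0\le t\le1/(sN)$, and for $1\le d<sN$ put
\[
\gamma(t)=\bigl((d+1)t-1\bigr)\,dq_d+(1-dt)\,(d+1)q_{d+1},
\qquad\tfrac1{d+1}\le t\le\tfrac1d.
\]
This piece has integer coefficients, and it joins $q_{d+1}$ to $q_d$ inside
a cell. Hence $\gamma$ is a continuous path in $T$ through all the $p_i$. By
McNaughton's theorem its coordinates are defined by formulas, and these form
a substitution refuting $\Gamma/\Delta$.
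\end{proof}

\begin{Thm}\label{thm:upper}
Admissibility in $\luk$ is in $\psp$.
\end{Thm}
\begin{proof}
To verify nonadmissibility, guess the patterns of $C_1,C_2,\dots$ in turn,
keeping only the last two and the set of those $\psi\in\Delta$ that have
been seen to drop below $1$. The rational points of a cell $Ax\ge b$ are the
points $u/d$ with integral $u,d$ such that $Au\ge db$ and $d\ge1$. Thus each
of the four conditions to be checked (a cell is anchored, meets $\{0,1\}^m$,
meets another cell, or has a point where $\psi^\pi<1$) says that a
polynomial-size system of linear inequalities has an integer solution. These
conditions are in $\np$, so the procedure runs in nondeterministic
polynomial space. Now apply Savitch's theorem and the closure of $\psp$
under complement.
\end{proof}

\section{$\psp$-completeness}\label{sec:main}
Let $\tau(x)$ be the formula $x\leftrightarrow\neg x$. It defines the
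\emph{tent map} $1-|2x-1|$, so $\tau(0)=\tau(1)=0$, and $\tau(x)=1$ iff
$x=1/2$. For $v\in[0,1]$ and $a\in\{0,1\}$, write $v\approx a$ if
$|v-a|<1/2$. We need three simple properties of Boolean formulas (cf.\
\cite{lc}).

\begin{Lem}\label{lem:round}
Let $\beta$ be a Boolean formula in $k\ge1$ variables, and $v\in[0,1]^k$.
\begin{enumerate}
\item $\tau(\beta(v))\le\max_j\tau(v_j)$.
\item If $a\in\{0,1\}^k$ and $v_j\approx a_j$ for all $j$, then
$\beta(v)\approx\beta(a)$.
\item If $\beta$ is a classical tautology, then $\beta(v)\ge1/2$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): The value $\beta(v)$ is one of $0$, $1$, $v_j$, $1-v_j$, and
$\tau(1-v_j)=\tau(v_j)$.

(ii): The operations $\min$, $\max$, and $1-x$ preserve $\approx$.

(iii): This follows from (ii) if no $v_j$ is $1/2$, and then by continuity
for all $v$.
\end{proof}

\begin{Thm}[Je\v r\'abek \cite{j13}]\label{thm:main}
Admissibility in $\luk$ is $\psp$-complete, both for single-conclusion rules
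and for rules with any number of conclusions.
\end{Thm}
\begin{proof}
By Theorem~\ref{thm:upper} and the closure of $\psp$ under complement, it is
enough to reduce the truth of sentences \eqref{eq:qbf} to nonadmissibility
of single-conclusion rules. Given $\Phi$, take two new variables
$x_{-1},x_0$, and let $R_\Phi$ be the rule with premises
\begin{align}
&x_i\leftrightarrow\tau(x_{i-1})&&(0\le i\le n),\label{eq:all}\\
&\tau(y_i)\to\bigl(\tau(x_1)\lor\dots\lor\tau(x_i)\bigr)
  &&(1\le i\le n),\label{eq:ex}\\
&\neg\theta\to\theta,\label{eq:mat}
\end{align}
and conclusion $x_0\to\neg x_0$. Premise \eqref{eq:mat} says that
$\theta\ge1/2$, and the conclusion says that $x_0\le1/2$. The rule is
computable from $\Phi$ in polynomial time, so the following two claims
complete the proof.

\begin{Cl}\label{cl:true}
If $\Phi$ is true, then $R_\Phi$ is not admissible.
\end{Cl}
\noindent\textit{Proof.}
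Write Skolem functions for $\Phi$ as Boolean formulas
$\beta_i(x_1,\dots,x_i)$, of any size, so that
$\theta(x_1,\beta_1,\dots,x_n,\beta_n)$ is a classical tautology. Define
\[
\sigma(x_{-1})=x_{-1},\qquad
\sigma(x_i)=\tau(\sigma(x_{i-1})),\qquad
\sigma(y_i)=\beta_i(\sigma(x_1),\dots,\sigma(x_i)).
\]
Then $\sigma$ unifies \eqref{eq:all} by definition, \eqref{eq:ex} by
Lemma~\ref{lem:round}(i), and \eqref{eq:mat} by Lemma~\ref{lem:round}(iii).
It does not unify the conclusion, since $\sigma(x_0)$ has the value $1$ at
$x_{-1}=1/2$.\hfill$\lozenge$

\begin{Cl}\label{cl:false}
If $R_\Phi$ is not admissible, then $\Phi$ is true.
\end{Cl}
\noindent\textit{Proof.}
Let $\sigma$ refute $R_\Phi$. Regard the formulas $\sigma(x_i),\sigma(y_i)$
as functions on a common cube $[0,1]^k$, and fix a point $p$ where
$\sigma(x_0)$ exceeds $1/2$. The functions
\[
X_i(t)=\sigma(x_i)(tp),\qquad Y_i(t)=\sigma(y_i)(tp)\qquad(0\le t\le1)
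\]
are continuous, and for each $t$ their values satisfy
\eqref{eq:all}--\eqref{eq:mat}.

We describe a winning strategy for the existential player in the evaluation
game for $\Phi$. In round $i=1,\dots,n$, the opponent picks
$a_i\in\{0,1\}$, and we reply with $b_i\in\{0,1\}$. During the play we
choose nonempty open intervals
$I_0\supseteq I_1\supseteq\dots\supseteq I_n$ in $[0,1]$ such that
\begin{itemize}
\item[(a)] $X_i$ is $0$ or $1$ at one end-point of $I_i$, and $1/2$ at the
other;
\item[(b)] if $i\ge1$, then $X_i\approx a_i$ and $Y_i\approx b_i$ throughout
$I_i$.
\end{itemize}
Since $X_{-1}(0)\in\{0,1\}$, we have $X_0(0)=0$ by \eqref{eq:all}. As
$X_0(1)>1/2$, there is $t>0$ with $X_0(t)=1/2$, and we put $I_0=(0,t)$.

Suppose that the opponent has just picked $a_i$. By \eqref{eq:all} and (a),
the function $X_i=\tau(X_{i-1})$ is $0$ at one end-point of $I_{i-1}$ and
$1$ at the other. Start at the end-point where $X_i=a_i$, and move into
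$I_{i-1}$ until $X_i$ first reaches $1/2$. Let $I_i$ be the open interval
traversed. Then (a) holds, and $X_i\approx a_i$ on $I_i$. The intervals are
nested, so none of $X_1,\dots,X_i$ takes the value $1/2$ on $I_i$. By
\eqref{eq:ex}, neither does $Y_i$. By the intermediate value theorem, there
is $b_i\in\{0,1\}$ such that $Y_i\approx b_i$ throughout $I_i$, and this is
our reply.

After the last round, take any $t\in I_n$. By (b) and
Lemma~\ref{lem:round}(ii),
\[
\theta(X_1(t),Y_1(t),\dots,X_n(t),Y_n(t))
\approx\theta(a_1,b_1,\dots,a_n,b_n).
\]
The left-hand side is at least $1/2$ by \eqref{eq:mat}. Hence the right-hand
side is $1$, and we have won.
\end{proof}

\begin{Rem}
The construction also recovers the exponential lower bound on the length of
chains from \cite[Theorem~3.4]{j13}. Keep only the premises \eqref{eq:all}
and the conclusion. This rule has size $O(n)$, and it is refuted by the
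substitution for the $x_i$ in Claim~\ref{cl:true}. Its set $T$ is a
polygonal arc parametrized by $x_{-1}$, with a corner at each multiple of
$2^{-n-1}$ in $(0,1)$, so a convex subset of $T$ lies within one segment.
The only Boolean points of the arc are its ends, and the conclusion fails
only where $1/4<x_{-1}<3/4$. Thus any chain of convex subsets of $T$ from a
Boolean point to a counterexample has at least $2^{n-1}$ members.
\end{Rem}

\section{Conclusion}\label{sec:concl}
We have seen that the $\psp$-hardness of admissibility in $\luk$ can be
derived straight from the definition of a unifier. Since the premises of
$R_\Phi$ can be joined by $\land$, hardness holds for rules with one premise
and the fixed conclusion $x_0\to\neg x_0$.

Claim~\ref{cl:false} uses only two properties of the substituted formulas:
they are continuous, and they take a Boolean value at the origin. The same
reduction therefore proves $\psp$-hardness of admissibility for the
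tautologies of any expansion of the standard algebra on $[0,1]$ by
continuous operations that preserve $\{0,1\}$, such as multiplication of
reals. The proof of the upper bound depends on piecewise linearity with
integer coefficients, and makes no claim about these expansions.

\end{document}
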